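\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{claim}{Claim}
\newtheorem{maintheorem}{Main Theorem}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The sharp lower bound for the volume of 3-folds of general type in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a projective minimal 3-fold of general type over an algebraically closed field of characteristic $p$. We prove that $K_X^3\ge\frac1{420}$ for all $p$ larger than an absolute constant. The bound is sharp. When $\chi(\OO_X)=1$, equality forces the canonical model to be a hypersurface $X_{46}\subseteq\mathbb P(4,5,6,7,23)$. The main step holds in every dimension: in large characteristic, a variety of general type of bounded volume has a smooth model which lifts to characteristic zero with the same volume.
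\end{abstract}

\section{Introduction}
One of the first questions in the classification of varieties of general type is how small the canonical volume can be. The volume of a surface is an integer. The volume of a 3-fold is the rational number $K_X^3$, where $X$ is a minimal model, and its denominator is not bounded.

Over $\mathbb C$, a positive lower bound exists in each dimension by Hacon--McKernan \cite{HM}, Takayama \cite{Tak} and Tsuji \cite{Ts}. For 3-folds with $\chi(\OO_X)=1$, L. Zhu \cite{Zhu} and J.A. Chen and M. Chen \cite[Theorem 1.2]{CC2} proved the sharp bound $K_X^3\ge\frac1{420}$. For arbitrary $\chi$ the bound $\frac1{1680}$ was obtained in \cite{CC3}, and Bie, Du and Yu \cite{BDY1} recently improved it to $\frac1{420}$. They also showed \cite[Theorem 1.1]{BDY2} that a complex canonical model of volume $\frac1{420}$ is either a hypersurface $X_{46}\subseteq\mathbb P(4,5,6,7,23)$, with $\chi=1$, or one of two rigid 3-folds with $\chi=2$. The last two are called Vega and Altair, and are given by equations over $\mathbb Q$.

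These results depend on vanishing theorems which fail in positive characteristic. There, pluricanonical maps were bounded by Ekedahl \cite{Ek} for surfaces, and by L. Zhang \cite{Zh} for minimal 3-folds which are Gorenstein or irregular.

In this paper we extend the sharp bound to all but finitely many characteristics. Nothing is assumed about the Cartier index, about $\chi(\OO_X)$, or about liftability.

\begin{maintheorem}\label{A}
There is an integer $p_0$ with the following property. Let $X$ be a projective minimal 3-fold of general type with $\mathbb Q$-factorial terminal singularities, over an algebraically closed field of characteristic $p>p_0$. Then
$$K_X^3\ge\frac1{420}.$$
If equality holds, then either $\chi(\OO_X)=1$ and the canonical model is a hypersurface of degree $46$ in $\mathbb P(4,5,6,7,23)$, or $\chi(\OO_X)=2$ and the canonical model is the reduction modulo $p$ of Vega or Altair.
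\end{maintheorem}

\begin{example}
A general $X_{46}\subseteq\mathbb P(4,5,6,7,23)$ over $\mathbb Q$ is quasi-smooth with terminal cyclic quotient singularities, $\chi=1$ and $K^3=\frac1{420}$ (see \cite{IF}). The same holds for its reductions modulo large primes. So the bound is attained in every large characteristic.
\end{example}

The difficulty is to show that 3-folds of small volume, in all large characteristics at once, come from finitely many families over $\mathbb Z$. We prove this in any dimension.

\begin{maintheorem}\label{B}
For $n\ge1$ and $v>0$ there are an integer $p(n,v)$ and a finite set $\Sigma(n,v)$ of positive numbers with the following property. Let $k$ be algebraically closed of characteristic $p>p(n,v)$. Let $X$ be a normal projective $n$-fold over $k$ with canonical singularities and $0<\vol(X)\le v$. Then $\vol(X)\in\Sigma(n,v)$, and $X$ is birational to the special fibre of a smooth projective $W(k)$-scheme whose generic fibre has the same volume.
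\end{maintheorem}

Our $p_0$ is not explicit, and we do not know whether Main Theorem \ref{A} holds for the remaining primes.

The idea of the proof is as follows. We look at the Okounkov body of $K_X$ at a very general point. If it is much thinner in some directions than in others, we construct a fibration with birationally bounded fibres, and show that it is separable when $p$ is large. An extension theorem, proved with the trace of Frobenius, then contradicts the thinness. So a very small body is small in all directions, and this gives a birational model of bounded degree.

Several ingredients are adapted from earlier work. Bounding the degree of a model before bounding the volume is Tsuji's idea. Lemmas \ref{axes} and \ref{minima} are versions of results on differentiation and successive minima in \cite{EKL,AI,FL}. Fibrations are obtained from small Seshadri constants in \cite{HK}, and sections are differentiated along the variety in \cite{ELN}. The trace is used to separate jets in \cite{MS} and to lift sections in \cite{Sch}. The iteration in Lemma \ref{ext} is modelled on \cite{Siu,Tak}.

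\section{Set up}
Let $k$ be an uncountable algebraically closed field of characteristic $p>0$. Let $X$ be a normal projective $n$-fold over $k$ with canonical singularities and with $K_X$ big. Put
$$R_m=H^0(X,mK_X),\qquad \vol(X)=\lim_{m\to\infty}\frac{n!\dim R_m}{m^n}.$$
The elements of $R_m$ are regular on every smooth variety birational to $X$. Throughout, $x$ is a very general point of $X$, $Q=p^e$, and $\one=(1,\dots,1)$.

\medskip\noindent{\bf Okounkov bodies.} Fix $y_1,\dots,y_n\in k(X)$ with $dy:=dy_1\wedge\dots\wedge dy_n\ne0$, and fix a monomial order on $\mathbb N^n$. The functions $z_i=y_i-y_i(x)$ are coordinates at $x$. The \emph{leading exponent} of $s=f(z)(dy)^m\ne0$ is the least exponent in the power series $f$. The set $\Gamma_m$ of leading exponents of $R_m$ has $\dim R_m$ elements, and it does not depend on the very general point $x$.

Let $\Delta$ be the closure of $\bigcup_m\frac1m\Gamma_m$. By \cite{LM,KK}, it is a convex body with $\vol(X)=n!\vol(\Delta)$, and every compact subset $\Omega$ of its interior satisfies
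\begin{equation}\label{interior}
\mathbb N^n\cap m\Omega\subseteq\Gamma_m\qquad(m\gg0).
\end{equation}
We call the numbers $\ell_i=\max\{\alpha_i:\alpha\in\Delta\}$ the \emph{axes} of $\Delta$.

\medskip\noindent{\bf The trace.} The $e$-th iterate of the Cartier operator on top forms is
\begin{equation}\label{trace}
\Tr\Big(\sum_\alpha c_\alpha z^\alpha dz\Big)=\sum_\alpha c_{Q\alpha+(Q-1)\one}^{1/Q}\,z^\alpha dz .
\end{equation}
It does not depend on the coordinates. By the rule $\Tr(a^Qs)=a\Tr(s)$ it sends rational sections of $K+QL$ to rational sections of $K+L$, for any line bundle $L$. It preserves regularity at smooth points. In particular $\Tr(R_{Qm+1})\subseteq R_{m+1}$.

\medskip\noindent{\bf Base loci.} For $t>0$, let $B_t(x)$ be the common zero locus of all $s\in R_m$, $m>0$, with $\ord_xs>tm$. Let $B'_t(x)\subseteq T_xX$ be the common zero locus of the lowest degree homogeneous parts of these sections. Then $\dim_xB_t(x)\le\dim B'_t(x)$.

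\section{Some lemmas}
\begin{lemma}\label{axes}
The set $\Gamma_m$ is stable under replacing a coordinate by $0$. Hence $\Delta$ lies between the simplex and the box with edges $\ell_1,\dots,\ell_n$. For $I\subseteq\{1,\dots,n\}$ and $c>0$,
\begin{equation}\label{trunc}
\frac1{n!}\le\frac{\vol\{\alpha\in\Delta:\sum_{i\in I}\alpha_i\le c\}}{\prod_{i\in I}\min(\ell_i,c)\prod_{i\notin I}\ell_i}\le1 .
\end{equation}
\end{lemma}
\begin{proof}
We may compute $\Gamma_m$ at the generic point. An element $\sum s_j\otimes a_j$ of $R_m\otimes k(X)$ has the Taylor series $F(y,z)=\sum a_j(y)s_j(y+z)$. Suppose that its leading exponent is $\alpha$. We have
$$\sum a_j(y+w)s_j(y+z)=F(y+w,z-w).$$
The left side shows that the coefficient of $w_i^{\alpha_i}$ is again the Taylor series of an element of $R_m\otimes k(X)$. The right side shows that its leading exponent is $\alpha$ with the $i$-th coordinate replaced by $0$. The other assertions follow by convexity.
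\end{proof}

In Lemmas \ref{minima}--\ref{fib} we use an order which refines the total degree, and we number the coordinates so that $\ell_1\le\dots\le\ell_n$.

\begin{lemma}\label{minima}
If $t<\ell_j$, then $\dim B'_t(x)<j$. If $t>n!\,\ell_j$, then $\dim_xB_t(x)\ge j$.
\end{lemma}
\begin{proof}
Let $t<\ell_j$. For each $i\ge j$, Lemma \ref{axes} gives a section in some $R_m$ with leading monomial $z_i^a$, $a>tm$. The lowest degree parts of these $n-j+1$ sections have leading monomials in distinct variables. So their common zero locus has dimension $j-1$.

Now suppose that $\dim_xB_t(x)<j$. Put $t_j=t$, and take $0<t_i<\ell_i$ for $i\ne j$. Then $\dim_xB_{t_i}(x)<i$ for all $i$. For sufficiently divisible $m$ we can therefore choose successively $D_n,\dots,D_1\in|mK_X|$ which meet properly at $x$ and have $\ord_xD_i>t_im$. Let $M$ be the free part of $|mK_X|$ on the blow-up of the base ideal. As $x$ is not a base point, the intersection number of the $D_i$ at $x$ is at most $M^n$ \cite[Theorem 12.2]{Ful}. Thus
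$$t_1\cdots t_n\le M^n/m^n\le\vol(X)\le n!\,\ell_1\cdots\ell_n .$$
Letting $t_i\to\ell_i$ for $i\ne j$ gives $t\le n!\,\ell_j$.
\end{proof}

Put
\begin{equation}\label{m1}
m_0=\Big\lfloor\frac{n+1}{\ell_1}\Big\rfloor+2,\qquad m_1=(n+2)m_0+1 .
\end{equation}

\begin{lemma}\label{bir}
The space $R_{m_0}$ separates $1$-jets at $x$, and $|m_1K_X|$ defines a birational map.
\end{lemma}
\begin{proof}
If $|\alpha|\le1$, then $\alpha+\one$ is an interior point of $(m_0-1)\Delta$. By \eqref{interior}, for $Q\gg0$ some $s\in R_{Q(m_0-1)+1}$ has leading exponent $Q\alpha+(Q-1)\one$. By \eqref{trace}, $\Tr(s)\in R_{m_0}$ has leading exponent $\alpha$. This proves the first assertion.

Choose $s_0,\dots,s_n\in R_{m_0}$ such that $s_0(x)\ne0$ and the $u_i=s_i/s_0$ are coordinates at $x$. Their Jacobian
$$J=s_0^{n+1}du_1\wedge\dots\wedge du_n$$
lies in $R_{(n+1)m_0+1}$, and $J(x)\ne0$. For $Q\gg0$ the functions $s/s_0^Q$ with $s\in R_{Qm_0}$ generate $k(X)$. The $u_i$ form a $p$-basis, so we can write $s/s_0^Q=\sum g_\alpha^Qu^\alpha$ with $0\le\alpha_i<Q$. Then
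$$g_\alpha s_0J=\Tr\big(s\,s_0^{(n+1)(Q-1)}u^{(Q-1)\one-\alpha}J\big)\in R_{m_1},$$
since the argument of $\Tr$ is regular. Also $s_iJ\in R_{m_1}$. So all $g_\alpha$ and $u_i$ are ratios of elements of $R_{m_1}$, and these ratios generate $k(X)$.
\end{proof}

\begin{lemma}\label{mult}
Let $Y\subseteq B_t(x)$ be an irreducible subvariety through $x$, and put $A=1+2m_1t$. Then every nonzero $s\in R_m$ satisfies
$$\ord_xs\le tm+A\ord_Ys .$$
\end{lemma}
\begin{proof}
We first bound the poles of Hasse derivatives. Let $g:U\to\mathbb A^N$ be generically \'etale, where $U$ is smooth with \'etale coordinates $z$. Let $j=\det g'$, and let $\partial^{(\alpha)}$ be the Hasse derivatives with respect to the components of $g$. Consider the equation
$$g(z+j\delta)=g(z)+j^2w .$$
Multiply it by the adjugate matrix $g'^{\,\rm adj}$ and divide by $j^2$. It becomes $\delta+(\text{terms of order}\ge2\text{ in }\delta)=g'^{\,\rm adj}w$, with regular coefficients. So it has a solution $\delta$ with entries in $\OO_U[[w]]$ and no constant term. For $f\in\OO_U$ we get
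$$f(z+j\delta)=\sum_\alpha j^{2|\alpha|}\partial^{(\alpha)}f\cdot w^\alpha .$$
Hence $j^{2|\alpha|}\partial^{(\alpha)}$ preserves $\OO_U$.

Keep $s_i$, $u_i$ and $J$ from the previous proof. After replacing $s$ by a power, we have $m_0\mid m$. Put $f=s/s_0^{m/m_0}$, and now let $\partial^{(\alpha)}$ refer to $u_1,\dots,u_n$. Apply the above to the map $(s_0,\dots,s_n)$ from the $\mathbb G_m$-bundle of $-m_0K_X$ over the smooth locus of $X$. Its Jacobian is locally a unit times $J$. We find that $s_0^{m/m_0-|\alpha|}J^{2|\alpha|}\partial^{(\alpha)}f$ is regular. Therefore
$$s_\alpha=s_0^{m/m_0}J^{2|\alpha|}\partial^{(\alpha)}f$$
is a pluricanonical section, of degree at most $m+2m_1|\alpha|$.

The $u_i$ give coordinates at a general point of $Y$, and $s_0J$ does not vanish there. So some $s_\alpha$ with $|\alpha|=\ord_Ys$ does not vanish on $Y$. Since $Y\subseteq B_t(x)$, we get
$$\ord_xs-|\alpha|\le\ord_xs_\alpha\le t(m+2m_1|\alpha|).\qedhere$$
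\end{proof}

\begin{lemma}\label{fib}
Let $0<d<n$, $t>n!\,\ell_d$ and $A=1+2m_1t$. Assume that $\ell_{d+1}>4At$ and $p>2A$. Then there is a dominant rational map $X\dashrightarrow S$ whose generic fibre is geometrically integral of dimension $d$, and whose fibre through a very general point $x$ lies in $B_t(x)$.
\end{lemma}
\begin{proof}
\emph{Step 1. The family.} By Lemma \ref{minima}, both $B_t(x)$ and $B_{2At}(x)$ have dimension $d$ at $x$. Let $Y$ be a $d$-dimensional component of $B_t(x)$ through $x$. It is also a component of $B_{2At}(x)$. By Lemma \ref{mult}, $\ord_xs>2Atm$ implies $\ord_Ys>tm$. So $B_t(y)\subseteq B_{2At}(x)$ for general $y\in Y$. A very general point $y$ of $Y$ is very general in $X$, so $\dim_yB_t(y)=d$. It follows that $B_t(y)$ coincides with $Y$ near $y$.

By Noetherianity at the generic point, the sets $B_t(x)$ are the very general fibres of a closed subset of $X\times X$. So for very general $x$ there is exactly one component $Y_x$ of $B_t(x)$ through $x$, and $Y_y=Y_x$ for very general $y\in Y_x$.

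The reduced varieties $Y_x$ form a flat family over a purely inseparable cover $U'$ of an open subset of $X$. Let $S$ be a smooth dense open subset of the reduced image of $U'$ in the Hilbert scheme of $X$. Let $\mathcal Y\to S$ be the universal family. We may assume that its fibres are geometrically integral. The general fibres of $U'\dashrightarrow S$ have dimension $d$. So $\dim\mathcal Y=n$, and the map $U'\dashrightarrow\mathcal Y$, $x\mapsto([Y_x],x)$, is dominant. Hence $\pi:\mathcal Y\to X$ is generically purely inseparable. It remains to show that $\pi$ is birational.

\emph{Step 2. Separability.} Suppose that it is not. Then $k(X)k(\mathcal Y)^p\ne k(\mathcal Y)$. So $k(\mathcal Y)$ has a $p$-basis $w_1,\dots,w_n$ such that $\partial/\partial w_1$ kills $k(X)$. Take a very general point $([Y],x')\in\mathcal Y$, and let $\gamma(\tau)$ be the formal $w_1$-axis through it. Then
\begin{equation}\label{arc}
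\pi(\gamma(\tau))\equiv x'\pmod{\tau^p}.
\end{equation}
The image of $\gamma$ in $S$ defines a deformation $Y_\tau$ of $Y$. Since $\pi$ embeds $Y$, the vector $\gamma'(0)$ has nonzero image in $T_{[Y]}S\subseteq\operatorname{Hom}(I_Y,\OO_Y)$. This is a normal vector field $\theta$ on $Y$, nonzero at the generic point.

We claim that each $s\in R_m$ vanishes on $Y_\tau$ modulo $\tau^N$, where
$$N=p\,(\ord_Ys-\lfloor tm\rfloor).$$
Consider the map from $R_m\otimes\OO_{\mathcal Y}$ to the pull-back of the bundle of $\lfloor tm\rfloor$-jets of $mK_X$. It has constant rank near $([Y],x')$. At a very general point, its kernel vanishes on the corresponding member of the family. As $\mathcal Y\times_S\mathcal Y$ is integral, this holds identically for the kernel bundle. By \eqref{arc}, the $\lfloor tm\rfloor$-jet of $s$ along $\gamma$ is divisible by $\tau^N$. So $s$ is congruent modulo $\tau^N$ to a section of the kernel along $\gamma$, which proves the claim.

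Now take a very general $x\in Y$, so that $\theta(x)\ne0$. Let $s\in R_m$ have order $b>4Atm$ at $x$. Lemma \ref{mult} gives
$$N\ge p\Big(\frac{b-tm}A-tm\Big)\ge\frac{pb}{2A}>b .$$
Every vector in $\theta(x)+T_xY$ is tangent to an arc $x(\tau)\in Y_\tau$. The section $s$ vanishes to order greater than $b$ on this arc. So the lowest degree part of $s$ vanishes on the span of $\theta(x)$ and $T_xY$. Thus $\dim B'_{4At}(x)\ge d+1$, which contradicts Lemma \ref{minima}.
\end{proof}

The next lemma replaces the extension theorem for pluricanonical forms. Let $X'$ be birational to $X$, and let $X'\to S$ be a smooth projective morphism onto a smooth variety, with connected fibres of dimension $d$. Put $r=n-d$. Take $y_1,\dots,y_r$ in $k(S)$. Order the exponents first by $\alpha_1+\dots+\alpha_r$ and then lexicographically. Denote the axes of this Okounkov body by $\ell'_1,\dots,\ell'_n$, and put $\rho=\ell'_{r+1}\cdots\ell'_n$.

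Let $Y$ be the fibre through $x$, and let $V_m\subseteq H^0(Y,mK_Y)$ be the restriction of $R_m$. Counting the leading exponents with $\alpha_1=\dots=\alpha_r=0$ gives
\begin{equation}\label{restr}
\dim V_m\le\rho\,m^d+O(m^{d-1}).
\end{equation}
For $m\gg0$, $V_m$ defines a birational map. In particular $Y$ is of general type.

\begin{lemma}\label{ext}
If $\lambda$ is an integer with $\lambda\ell'_i>r$ for $i=1,\dots,r$, then
$$d!\,\rho\,(\lambda+1)^d\ge\vol(Y).$$
\end{lemma}
\begin{proof}
Let $Q\gg0$. By Lemma \ref{axes} and \eqref{interior}, some $s_*\in R_{\lambda Q+1}$ has a leading exponent whose first $r$ entries equal $Q-1$. By the choice of the order,
$$s_*\equiv(z_1\cdots z_r)^{Q-1}\sigma\pmod{(z_1^Q,\dots,z_r^Q)},$$
where $0\ne\sigma\in H^0(Y,(\lambda Q+1)K_Y)$. For $s\in R_{Qm}$, formula \eqref{trace} gives $\Tr(s_*s)|_Y=\Tr_Y(\sigma\cdot s|_Y)$. So the operator $\varphi=\Tr_Y(\sigma\,\cdot\,)$ satisfies
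\begin{equation}\label{phi}
\varphi(V_{Qm})\subseteq V_{m+\lambda+1}\qquad\text{for all }m.
\end{equation}

Let $L_0$ be $d+1$ times a very ample divisor on $Y$, chosen before $Q$. Put $U_0=H^0(Y,L_0)$. As $Q$ is large, products of $Q$ elements of $U_0$ span $H^0(Y,QL_0)$. Moreover the Frobenius push-forward $F^e_*\OO_Y(QL_0)$ is $0$-regular, hence globally generated. The image of
$$\varphi:F^e_*\OO_Y(QL_0)\longrightarrow\OO_Y(L_0+(\lambda+1)K_Y)$$
is the target multiplied by an ideal $\mathfrak b$, and it is generated by $U_1=\varphi(H^0(Y,QL_0))$. Locally write $\sigma=\sum b_\alpha^Qz^\alpha$ with $0\le\alpha_i<Q$. By \eqref{trace} all $b_\alpha$ lie in $\mathfrak b$. So $\sigma\in\mathfrak b^Q$.

Take a projective birational morphism $Z\to Y$ with $Z$ normal and $\mathfrak b\OO_Z=\OO_Z(-E)$. We omit pull-backs from the notation. Put $N=(\lambda+1)K_Y-E$. Then $U_1$ generates $\OO_Z(L_0+N)$, and
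$$QN\sim(Q-1)K_Y+(\operatorname{div}\sigma-QE).$$
The last divisor is effective, so $\vol(N)\ge(1-1/Q)^d\vol(Y)$. By Fujita approximation \cite{STak}, we may choose $Z$ and $j>0$ such that $jN\sim H+G$ with $H$ ample and $G$ effective, both Cartier, and with $H^d/j^d$ as close to $\vol(N)$ as we like.

Say that $V_m$ \emph{contains} $|L|$ if $gH^0(Z,L)\subseteq V_m$ for some nonzero rational section $g$ of $mK_Y-L$.

\begin{claim}
Let $L=aH+iN$, where $0\le i<j$ and $a\gg0$. If $V_m$ contains $|L|$, then $V_{m+\lambda+1}$ contains $|L+N|$.
\end{claim}
Indeed, let $u\in H^0(Z,L-L_0)$. Then $guU_0\subseteq V_m$, so $(gu)^QH^0(Y,QL_0)\subseteq V_{Qm}$. By \eqref{phi}, $guU_1\subseteq V_{m+\lambda+1}$. Since $U_1$ generates $\OO_Z(L_0+N)$, Serre vanishing shows that
$$H^0(Z,L-L_0)\otimes U_1\longrightarrow H^0(Z,L+N)$$
is surjective for $a\gg0$. This proves the claim.

Fix a large $a$. Finitely many rational functions on $Y$ can always be written as ratios of elements of one $V_m$, with a common denominator. So some $V_m$ contains $|aH|$. Applying the claim $j$ times, we see that $V_{m+j(\lambda+1)}$ contains $|aH+jN|$, and hence $|(a+1)H|$. By induction,
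$$\dim V_{m+bj(\lambda+1)}\ge h^0(Z,(a+b)H)\qquad\text{for all }b\ge0 .$$
With \eqref{restr} this gives $d!\,\rho\,(\lambda+1)^d\ge H^d/j^d$. Finally let $H^d/j^d$ tend to $\vol(N)$, and let $Q\to\infty$.
\end{proof}

The last lemma deals with varieties of bounded degree. Plurigenera can jump up under reduction modulo $p$, so some care is needed to see that a lifting is of general type.

\begin{lemma}\label{spread}
For $n,D\ge1$ there are an integer $p_1$ and a finite set $\Sigma$ of positive numbers such that the following hold in characteristic $p>p_1$.
\begin{enumerate}
\item[(i)] Over an infinite field, a geometrically integral projective $n$-fold of degree at most $D$ has a smooth projective birational model.
\item[(ii)] Let $X$ be a projective canonical $n$-fold over an algebraically closed field $k$. Suppose that, for some $m$, the system $|mK_X|$ is birational and $m^n\vol(X)\le D$. Then $\vol(X)\in\Sigma$, and $X$ has a smooth projective model which lifts to $W(k)$ with the same volume.
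\end{enumerate}
\end{lemma}
\begin{proof}
By general projection, the varieties in question are birational to geometrically integral hypersurfaces of degree at most $D$ in $\mathbb P^{n+1}$. These are parametrized by a scheme of finite type over $\mathbb Z$. We use Noetherian induction on this scheme. A subscheme which does not dominate $\Spec\mathbb Z$ involves only finitely many primes. So it suffices to treat a dense open subset of an integral subscheme $T$ whose generic point $\eta$ has characteristic zero.

Resolve the hypersurface over $\eta$ and shrink $T$. Then $T$ is smooth over $\mathbb Z$, and there is a smooth projective family $\mathcal X\to T$ which resolves all the hypersurfaces. This proves (i).

Let $H$ be the pull-back of the hyperplane class. A geometric point $t$ of $T$ which arises from (ii) satisfies, for some $m$,
\begin{equation}\label{adm}
|mK_{\mathcal X_t}-H|\ne\emptyset,\qquad m^n\vol(\mathcal X_t)\le D .
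\end{equation}
Let $K$ be the canonical divisor of the geometric generic fibre. If it is pseudo-effective, let $P_\sigma(K)$ be its positive part in the sense of Nakayama \cite{Nak}. Data on the geometric generic fibre will be spread out over a finite \'etale cover of an open subset of $T$.

Case 1. $K$ is big. By \cite{BCHM} we may assume that the resolution has a morphism $\pi$ to its canonical model. Then $jK\sim\pi^*L+E$ for some $j>0$, with $L$ ample and $E$ effective and exceptional. After shrinking $T$ the same holds on each geometric fibre, with normal target. So the canonical models form a family, and all fibres have volume $L^n/j^n$. Each $k$-point of $T$ lifts to $W(k)$ by smoothness. Thus (ii) holds on $T$.

Case 2. $K$ is not pseudo-effective. By \cite{BDPP} there is a covering family of rational curves of negative $K$-degree. It spreads out, so after shrinking $T$ no fibre has big canonical divisor.

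Case 3. $K$ is pseudo-effective and $P_\sigma(K)\equiv0$. Then there is a minimal model with torsion canonical divisor \cite{Go}. On a suitable resolution, a multiple of $K$ is linearly equivalent to a divisor which is exceptional over this model. This spreads out, and again no fibre has big canonical divisor.

Case 4. $K$ is pseudo-effective but not big, and $P_\sigma(K)\not\equiv0$. Choose an ample $\mathbb Q$-divisor $H'$ with $H-H'$ big. The class $P_\sigma(K)$ is a nonzero limit of movable classes. Resolving their base loci gives, for all $\varepsilon>0$,
$$\vol(K+\varepsilon H)\ge c\,\varepsilon^{n-1},\qquad c=nP_\sigma(K)\cdot H'^{\,n-1}>0 .$$
If $t$ and $m$ satisfy \eqref{adm}, semicontinuity gives
$$\frac c{m^{n-1}}\le\vol\Big(K_{\mathcal X_t}+\frac1mH\Big)\le\vol(2K_{\mathcal X_t})\le\frac{2^nD}{m^n}.$$
So $m\le2^nD/c$. For these finitely many $m$ the system $|mK-H|$ is empty, because $K$ is not big. After shrinking $T$ it is empty on every fibre. Then no point of $T$ satisfies \eqref{adm}.

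The induction ends after finitely many steps, and $\Sigma$ is the set of volumes found in Case 1.
\end{proof}

\section{The proof of the Main Theorems}
\begin{proof}[{\bf Proof of Main Theorem \ref{B}}]
We use induction on $n$. Thus in large characteristic the volumes of smooth projective varieties of general type of dimension less than $n$ have a positive lower bound, depending only on $n$. By Lemma \ref{spread}(ii), it suffices to find $m$ such that $|mK_X|$ is birational and $m^n\vol(X)$ is bounded in terms of $n$ and $v$. For this we may assume that $k$ is uncountable. Let $\ell_1\le\dots\le\ell_n$ be the axes for an order which refines the total degree.

\begin{claim}\label{gap}
Let $0<d<n$ and $a\ge1$. There are positive constants $c,a',p'$, depending only on $n$ and $a$, with the following property. If $p>p'$, $\ell_1<c$ and $\ell_d\le a\ell_1$, then $\ell_{d+1}\le a'\ell_1$.
\end{claim}
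\begin{proof}
We write $\lesssim$ and $\asymp$ for comparisons up to constants which depend only on $n$ and $a$. ``Large'' has the corresponding meaning. Assume $\ell_1\le1$, and put
$$t=2\,n!\,a\ell_1,\qquad T=\ell_{d+1},\qquad r=n-d .$$
By \eqref{m1} we have $m_1\asymp1/\ell_1$. So $A=1+2m_1t\lesssim1$. We may suppose that $p$ and $T/t$ are large. Then Lemma \ref{fib} gives a fibration $X\dashrightarrow S$, whose fibre $Y$ through $x$ lies in $B_t(x)$. Define $\ell'_i$ and $\rho$ as before Lemma \ref{ext}. These numbers and the estimate \eqref{restr} depend only on the rational map.

For $u>0$ let $N_x(u)$ be the limit of
$$m^{-n}\dim\big(R_m/\{s:\ord_xs>um\}\big).$$
Define $N_Y(u)$ in the same way with $\ord_Y$. By \eqref{interior}, these are volumes of truncations of our two Okounkov bodies. So \eqref{trunc} gives
$$N_x(u)\asymp\prod_{i=1}^n\min(\ell_i,u),\qquad N_Y(u)\asymp\rho\prod_{i=1}^r\min(\ell'_i,u).$$
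Lemma \ref{mult} shows that $N_x(u)\le N_Y(u)\le N_x(t+Au)$. Therefore
\begin{equation}\label{compare}
\rho\prod_{i=1}^r\min(\ell'_i,u)\asymp\ell_1^d\,u^r\qquad(t\le u\le T).
\end{equation}
Divide the case $u=T$ by the case $u=t$. The product of the $r$ numbers $\min(\ell'_i,T)/\min(\ell'_i,t)$ is comparable to $(T/t)^r$, and none of them exceeds $T/t$. So each of them is comparable to $T/t$. As $T/t$ is large, it follows that $\ell'_i>t$ and $\ell'_i\gtrsim T$ for $i\le r$. Now \eqref{compare} with $u=t$ gives $\rho\asymp\ell_1^d$.

By Lemma \ref{bir} and \eqref{restr}, $|m_1K_X|$ maps $Y$ birationally onto a variety of degree at most $d!\,\rho\,m_1^d\lesssim1$. The same then holds for the generic fibre. By Lemma \ref{spread}(i), for large $p$ the generic fibre has a smooth projective model over $k(S)$. After shrinking $S$ we get a smooth projective morphism $X'\to S$ with $X'$ birational to $X$. Let $Y'$ be its very general fibre.

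Lemma \ref{ext} applies with some $\lambda\lesssim1+1/T$. With the induction hypothesis it gives
$$1\lesssim\vol(Y')\le d!\,\rho\,(\lambda+1)^d\lesssim\Big(\ell_1+\frac{\ell_1}T\Big)^d .$$
So either $\ell_1\gtrsim1$ or $T\lesssim\ell_1$, which is the claim.
\end{proof}

Apply Claim \ref{gap} for $d=1,\dots,n-1$, starting with $a=1$. We get constants $c\in(0,1]$ and $a$, depending only on $n$, such that for large $p$ either $\ell_1\ge c$, or $\ell_1<c$ and $\ell_n\le a\ell_1$. In the first case $m_1$ is bounded and $\vol(X)\le v$. In the second case
$$m_1^n\vol(X)\le n!\,(am_1\ell_1)^n,$$
and $m_1\ell_1$ is bounded by \eqref{m1}. In both cases Lemma \ref{bir} shows that $m=m_1$ has the required properties.
\end{proof}

\begin{proof}[{\bf Proof of Main Theorem \ref{A}}]
Suppose that $K_X^3=\vol(X)\le\frac1{420}$ and that $p$ is large. By Main Theorem \ref{B}, $X$ has a smooth projective model $X'$ which lifts to a 3-fold $V$ of general type in characteristic zero, with $\vol(V)=K_X^3$. By the Lefschetz principle we may regard $V$ as a complex variety.

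For $p>5$, $X$ has a resolution \cite{Cut}, and its singularities are rational \cite{ABL}. The cohomology of the structure sheaf is a birational invariant of smooth projective varieties \cite{CR}. Hence
$$\chi(\OO_X)=\chi(\OO_{X'})=\chi(\OO_V).$$
Now $\vol(V)\ge\frac1{420}$, by \cite{Zhu} or \cite[Theorem 1.2]{CC2} when $\chi=1$, and by \cite[Theorem 1.1]{BDY1} in general. This proves the inequality.

For the equality case, consider the strata $T$ in Case 1 of the proof of Lemma \ref{spread} whose fibres have volume $\frac1{420}$. By \cite[Theorem 1.1]{BDY2}, the canonical model of the geometric generic fibre is a hypersurface $X_{46}\subseteq\mathbb P(4,5,6,7,23)$ with $\chi=1$, or is Vega or Altair with $\chi=2$. Such an isomorphism spreads out over a finite \'etale cover of a dense open subset of $T$. We include this shrinking in the Noetherian induction, which enlarges $p_0$ only finitely many times. Then the canonical model of $X$ has the stated form.
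\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AI} F. Ambro and A. Ito, {\it Successive minima of line bundles}. Adv. Math. {\bf 365} (2020); arXiv:1901.09341.
\bibitem{ABL} E. Arvidsson, F. Bernasconi and J. Lacini, {\it On the Kawamata--Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic}. Compos. Math. {\bf 158} (2022).
\bibitem{BDY1} P. Bie, P. Du and Z. Yu, {\it The minimum canonical volume of threefolds of general type}. arXiv:2611.12786.
\bibitem{BDY2} P. Bie, P. Du and Z. Yu, {\it The moduli of canonical threefolds of minimum volume}. arXiv:2611.18357.
\bibitem{BCHM} C. Birkar, P. Cascini, C.D. Hacon and J. McKernan, {\it Existence of minimal models for varieties of log general type}. J. Amer. Math. Soc. {\bf 23} (2010).
\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, {\it The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}. J. Algebraic Geom. {\bf 22} (2013).
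\bibitem{CR} A. Chatzistamatiou and K. R\"ulling, {\it Higher direct images of the structure sheaf in positive characteristic}. Algebra Number Theory {\bf 5} (2011).
\bibitem{CC2} J.A. Chen and M. Chen, {\it Explicit birational geometry of 3-folds of general type, II}. J. Differential Geom. {\bf 86} (2010); arXiv:0810.5044.
\bibitem{CC3} J.A. Chen and M. Chen, {\it Explicit birational geometry of 3-folds and 4-folds of general type, III}. Compos. Math. {\bf 151} (2015).
\bibitem{Cut} S.D. Cutkosky, {\it Resolution of singularities for 3-folds in positive characteristic}. Amer. J. Math. {\bf 131} (2009).
\bibitem{EKL} L. Ein, O. K\"uchle and R. Lazarsfeld, {\it Local positivity of ample line bundles}. J. Differential Geom. {\bf 42} (1995).
\bibitem{ELN} L. Ein, R. Lazarsfeld and M. Nakamaye, {\it Zero-estimates, intersection theory, and a theorem of Demailly}. Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996.
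\bibitem{Ek} T. Ekedahl, {\it Canonical models of surfaces of general type in positive characteristic}. Publ. Math. I.H.E.S. {\bf 67} (1988).
\bibitem{FL} M. Fulger and V. Lozovanu, {\it Infinitesimal successive minima, partial jets and convex geometry}. Preprint.
\bibitem{Ful} W. Fulton, {\it Intersection theory}. Second edition, Springer, 1998.
\bibitem{Go} Y. Gongyo, {\it On the minimal model theory for dlt pairs of numerical log Kodaira dimension zero}. Math. Res. Lett. {\bf 18} (2011).
\bibitem{HM} C.D. Hacon and J. McKernan, {\it Boundedness of pluricanonical maps of varieties of general type}. Invent. Math. {\bf 166} (2006).
\bibitem{HK} J.-M. Hwang and J. Keum, {\it Seshadri-exceptional foliations}. Math. Ann. {\bf 325} (2003).
\bibitem{IF} A.R. Iano-Fletcher, {\it Working with weighted complete intersections}. Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser. {\bf 281}, 2000.
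\bibitem{KK} K. Kaveh and A.G. Khovanskii, {\it Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}. Ann. of Math. {\bf 176} (2012).
\bibitem{LM} R. Lazarsfeld and M. Musta\c t\u a, {\it Convex bodies associated to linear series}. Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009).
\bibitem{MS} M. Musta\c t\u a and K. Schwede, {\it A Frobenius variant of Seshadri constants}. Math. Ann. {\bf 358} (2014).
\bibitem{Nak} N. Nakayama, {\it Zariski-decomposition and abundance}. MSJ Memoirs {\bf 14}, 2004.
\bibitem{Sch} K. Schwede, {\it A canonical linear system associated to adjoint divisors in characteristic $p>0$}. J. Reine Angew. Math. {\bf 696} (2014).
\bibitem{Siu} Y.-T. Siu, {\it Invariance of plurigenera}. Invent. Math. {\bf 134} (1998).
\bibitem{STak} S. Takagi, {\it Fujita's approximation theorem in positive characteristics}. J. Math. Kyoto Univ. {\bf 47} (2007).
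\bibitem{Tak} S. Takayama, {\it Pluricanonical systems on algebraic varieties of general type}. Invent. Math. {\bf 165} (2006).
\bibitem{Ts} H. Tsuji, {\it Pluricanonical systems of projective varieties of general type I, II}. Osaka J. Math. {\bf 43} (2006), {\bf 44} (2007).
\bibitem{Zh} L. Zhang, {\it Frobenius stable pluricanonical systems on threefolds of general type in positive characteristic}. Algebra Number Theory {\bf 16} (2022).
\bibitem{Zhu} L. Zhu, {\it The sharp lower bound for the volume of 3-folds of general type with $\chi(\OO_X)=1$}. arXiv preprint, October 2007.
\end{thebibliography}
\end{document}
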